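# Normed spaces in information distance: an $L_1$ rigidity theorem and sharp embedding bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter showed that finite subsets of Euclidean space, and of $L_1$, scale-embed into the algorithmic information distance $d_K$. We prove the converse: the distortion needed to embed the finite subsets of a normed space into $d_K$ is exactly their $L_1$-distortion. We deduce that some $n$-point metrics need distortion $(\log n)^{1/2-o(1)}$. In contrast, every finite metric of aspect ratio at most 2 scale-embeds, and 2 is optimal. We also show that the worst Euclidean distortion of $n$ strings under $d_K^\alpha$ is $\Theta((\log n)^\alpha)$, and that $d_K$ does not scale-embed into itself.

## 1. Introduction

Let $K(x\mid y)$ be conditional prefix complexity. Logarithms are to base 2. Following [1, 2], put
$$d_K(x,y)=\max\{K(x\mid y),K(y\mid x)\}+c_0\quad(x\ne y),\qquad d_K(x,x)=0,$$
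where $c_0$ is large enough to make $d_K$ a metric on $\{0,1\}^*$.

A metric space $(X,d)$ *scale-embeds* if there are maps $\phi_s:X\to\{0,1\}^*$, $s=1,2,\dots$, such that
$$d_K(\phi_s(u),\phi_s(v))=s\,d(u,v)+O(\log(s+1))$$
uniformly in $u,v$. It *sequence-embeds* if, in addition, the strings $\phi_s(v)$ are growing prefixes of one infinite sequence for each $v$, with lengths polynomial in $s$.

A map $f$ has *distortion at most $D$* if, for some $\Lambda>0$,
$$(\Lambda/D)\,d(u,v)\le d(f(u),f(v))\le\Lambda\, d(u,v)\quad\text{for all }u,v.$$
For finite $X$, let $c_K(X)$, $c_1(X)$ and $c_2(X)$ be the infimal distortions of $X$ into $d_K$, into an $L_1$ space and into Hilbert space. For infinite $X$, take the supremum over finite subsets. We have $c_1\le c_2$. A finite space that scale-embeds has $c_K=1$.

### Previous results

Hutter [2] proved the following (numbering as in arXiv v1).

- Finite subsets of $L_1$, and hence of Euclidean space, sequence-embed (Corollary 24, Theorem 34). So do $K_{3,3}$ and all five-point metrics (Proposition 26 and its proof).
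- $K_{3,3}$ minus an edge does not scale-embed (Proposition 31, proved by computer).
- $d_K^\alpha$ is not Euclidean for $\alpha>0.3$ (Theorem 33).

Hou [3] then proved that every complete bipartite graph sequence-embeds, and hence that no positive power of $d_K$ is isometrically Euclidean. Hou also proved that $\mathbb Z$ does not scale-embed. That obstruction uses unboundedness and does not restrict finite subsets.

Hutter's six-point example can be combined with the dichotomy theorem of Mendel and Naor [4]. This shows that approximating $n$-point metrics by scale-embeddable ones requires distortion $\Omega((\log n)^{\beta})$ for some unspecified $\beta>0$.

### New results

**Theorem 1 (main theorem).** *For every real normed space $E$,*
$$c_K(E)=c_1(E).$$
*If $E$ is finite-dimensional, the following are equivalent:*

1. *every finite subset of $E$ sequence-embeds;*
2. *every finite subset of $E$ scale-embeds;*
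3. *$E$ is linearly isometric to a subspace of an $L_1$ space.*

*For $2\le p\le\infty$ we have $\frac1{\sqrt3}\,m^{1/2-1/p}\le c_K(\ell_p^m)\le m^{1/2-1/p}$.*

Hutter's embedding theorem gives $c_K\le c_1$. The reverse inequality is new.

**Theorem 2.** *Let $D(n)$ be the supremum of $c_K(X)$ over metric spaces with at most $n$ points. Then*
$$(\log n)^{1/2-o(1)}\le D(n)\le O(\log n).$$

**Theorem 3.** *Every finite metric space whose nonzero distances lie in an interval $[a,2a]$ sequence-embeds. For every $\eta>0$, some six-point space with nonzero distances in $[1,2+\eta]$ does not scale-embed.*

In particular all finite graphs of diameter 2 embed, which contains Hou's bipartite sequence-embedding theorem. Theorem 3 also gives a natural universality class, as requested in [2, Open Problem 12].

**Theorem 4.** *For $0<\alpha\le1$, the supremum of $c_2(X,d_K^\alpha)$ over sets $X$ of at most $n$ strings is $\Theta((\log n)^\alpha)$, with absolute constants. The same holds for $c_1$. The lower bound is attained by sequence-embeddable spaces, so it persists at all large scales. Moreover, $d_K$ has no coarse embedding into $L_1$ or Hilbert space.*

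This replaces the isometric obstructions of [2, 3] by the optimal quantitative bound.

**Theorem 5.** *Some set of twelve strings, with the metric $d_K$, does not scale-embed. Hence $(\{0,1\}^*,d_K)$ has no scale-embedding into itself.*

This answers [2, Open Problem 15].

We use two standard facts throughout [5]. First, a $d_K$-ball of radius $r$ has at most $2^{r+1}$ points. Second, the chain rule holds:
$$K(a,b\mid z)=K(a\mid z)+K(b\mid a,K(a\mid z),z)+O(1).\tag{1}$$

## 2. Embeddings from linear algebra

Call a pseudometric on a finite set $X$ *linear* if it has the form
$$\rho(u,v)=\dim(W_u+W_v)-h=h-\dim(W_u\cap W_v),$$
where the $W_v$ are $h$-dimensional subspaces of a finite-dimensional $\mathbb F_2$-space. Three examples will be used.

- Cut pseudometrics are linear: use two distinct lines.
- The discrete metric is linear: use independent lines.
- $\operatorname{rank}(M_u-M_v)$ is linear for matrices $M_v$ over $\mathbb F_2$: use the graphs of the $M_v$.

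The next lemma follows the derandomization method of [2, Section 4].

**Lemma 6.** *A finite metric $d=\sum_{k=1}^m\lambda_k\rho_k$, with real $\lambda_k\ge0$ and linear $\rho_k$, sequence-embeds.*

*Proof.* Let the rows of $A_{k,v}$ be a basis of the subspace that $\rho_k$ assigns to $v$. Take independent uniform vectors $\omega_{k,i}$, $i\ge1$, in the corresponding ambient spaces. At stage $s$, append to the sequence of $v$ the vectors $A_{k,v}\omega_{k,i}$ with
$$\lfloor\lambda_k(s-1)\rfloor<i\le\lfloor\lambda_ks\rfloor,$$
in lexicographic order of $(k,i)$. Let $x_v^s$ be the string after $s$ stages. It has length $O(s)$.

The schedule of the first $s$ stages can be described in $O(\log(s+1))$ bits, even if the $\lambda_k$ are not computable. Indeed, replacing $\lambda_k$ by the fraction $\max_{j\le s}\lfloor\lambda_kj\rfloor/j$ does not change it.

Given $x_v^s$, the string $x_u^s$ is uniform on an affine space of dimension
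$$\Delta=\sum_k\lfloor\lambda_ks\rfloor\rho_k(u,v)=s\,d(u,v)+O(1).$$
This space is computable from $x_v^s$ and the schedule. Hence $K(x_u^s\mid x_v^s)\le\Delta+O(\log(s+1))$ always.

By Kraft's inequality, the event $K(x_u^s\mid x_v^s)\le\Delta-2\log s-b$ has probability at most $2^{-b}s^{-2}$. For large $b$ these probabilities sum to less than 1 over all $s,u,v$. Some outcome therefore avoids all these events. ∎

The metric of a finite subset of $L_1$ is a nonnegative combination of cuts. Lemma 6 thus recovers Hutter's result that such sets sequence-embed. In particular $c_K\le c_1$.

## 3. From strings to submodular diversities

A *submodular diversity* on a set $M$ is a real function $g$ on the nonempty finite subsets of $M$ that vanishes on singletons, is monotone under inclusion, and satisfies
$$g(A\cup B)+g(A\cap B)\le g(A)+g(B)\qquad\text{whenever }A\cap B\neq\emptyset .$$
The terminology is from [6, 7], except that we allow $g$ to vanish on larger sets. The class is closed under pullback by arbitrary maps, averaging and pointwise limits.

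Write $\rho(x,y)=g(\{x,y\})$, which is a pseudometric, and $g(z\mid A)=g(A\cup\{z\})-g(A)$. By submodularity, $g(z\mid A)$ is nonincreasing in $A$. In particular $0\le g(z\mid A)\le\rho(z,a)$ for $a\in A$, and so
$$|g(\{x_1,\dots,x_n\})-g(\{y_1,\dots,y_n\})|\le\sum_i\rho(x_i,y_i).\tag{2}$$
Since $g(\{x,z,y\})\le\rho(x,z)+\rho(z,y)$, we also have
$$g(z\mid A)\le\rho(x,z)+\rho(z,y)-\rho(x,y)\qquad(x,y\in A).\tag{3}$$
Thus adding a point that lies metrically between two points of $A$ does not change $g(A)$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$.

**Lemma 7.** *Let $\Lambda_r\to\infty$, and let $\phi_r:M\to\{0,1\}^*$ be random maps, each defined on a finite probability space. Suppose that $\mathbb E\,d_K(\phi_rx,\phi_ry)/\Lambda_r$ is bounded in $r$ for each pair $x,y$. Then there is a submodular diversity on $M$ with*
$$\rho(x,y)=\lim_{\mathcal U}\mathbb E\,d_K(\phi_rx,\phi_ry)/\Lambda_r .$$
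*In particular, every scale-embeddable metric is the $\rho$ of a submodular diversity.*

*Proof.* Encode finite sets of strings as sorted lists. Put $G(A)=\max_{x\in A}K(A\mid x)$, the information distance of multiples [8]. Then $G(\{x,y\})=d_K(x,y)+O(1)$, also when $x=y$.

Fix a set $T$ of at most $m$ strings. Write $\approx$ and $\lesssim$ for relations that hold up to $O_m(\log(2+\operatorname{diam}T))$. For nonempty $A,B\subseteq T$ we have $K(B\mid A)\le m\operatorname{diam}T+O_m(1)$. A subset of a given subset of $T$ is specified by $O_m(1)$ bits. Hence (1) gives
$$K(T\mid A)\approx K(B\mid A)+K(T\mid B)\qquad(\emptyset\ne A\subseteq B\subseteq T).$$
With $h(A)=-K(T\mid A)$, this says $K(B\mid A)\approx h(B)-h(A)$. So $h$ is monotone up to the error. If $A\cap B\ne\emptyset$, then
$$h(A\cup B)-h(A)\approx K(A\cup B\mid A)\lesssim K(B\mid A\cap B)\approx h(B)-h(A\cap B).$$
Finally,
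$$G(A)\approx h(A)+\max_{x\in A}\bigl(-h(\{x\})\bigr),$$
and the last term is monotone and submodular in $A$. So $G$ satisfies the axioms on subsets of $T$ up to the error.

Define $g(A)=\lim_{\mathcal U}\mathbb E\,G(\phi_rA)/\Lambda_r$, which is finite by hypothesis. For fixed finite subsets of $M$, Jensen's inequality bounds the expected errors by $O(\log\Lambda_r)=o(\Lambda_r)$. Non-injectivity is harmless, because $\phi_r(A\cap B)\subseteq\phi_rA\cap\phi_rB$ and $G$ is monotone up to the error. ∎

## 4. Rigidity: proof of Theorem 1

The central step is that a submodular diversity with the symmetries of a norm is additive on zonotopes.

**Lemma 8.** *Let $g$ be a submodular diversity on $\mathbb R^m$ such that $g(\lambda A+b)=\lambda g(A)$ for all $\lambda>0$ and $b\in\mathbb R^m$. Then $N(v)=g(\{0,v\})$ is a seminorm, and for all $v_1,\dots,v_n\in\mathbb R^m$,*
$$g\Bigl(\Bigl\{\sum_i\sigma_iv_i:\sigma\in\{0,1\}^n\Bigr\}\Bigr)=\sum_iN(v_i).\tag{4}$$

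*Proof.* The pseudometric $\rho$ is translation invariant and homogeneous. So $N$ is a seminorm and $\rho(x,y)=N(x-y)$. By (2), $g$ is Lipschitz in each point of its argument.

*Step 1: convex hulls.* Any point of $\operatorname{conv}A$ can be reached from $A$ by repeatedly adding a point on a segment between two points already present. By (3), these additions do not change $g$. Hence, for nonempty finite $B\subseteq\operatorname{conv}A$ and any $w$,
$$g(B)\le g(A\cup B)=g(A),\qquad g(w\mid A)=g(w\mid A\cup B)\le g(w\mid B).\tag{5}$$

*Step 2: cones.* For $u=(u_1,\dots,u_n)\in(\mathbb R^m)^n$, define
$$\Phi(w,u)=\inf_{R>0}\,g(w\mid\{0,Ru_1,\dots,Ru_n\}).$$
By (5), the infimum is the limit as $R\to\infty$, and
$$g(w\mid A)\ge\Phi(w,u)\quad\text{for all nonempty finite }A\subseteq\operatorname{cone}(u).\tag{6}$$
Here $\operatorname{cone}(u)$ is the set of nonnegative combinations of the $u_i$. By (2), $|\Phi(w,u)-\Phi(w',u)|\le N(w-w')$.

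Put $\Phi_j(u)=\Phi(-u_j,u)$. This is an infimum of continuous functions, so it is upper semicontinuous. By Baire's theorem its continuity points form a dense $G_\delta$ set.

For $\sigma\in\{0,1\}^n$ let $v^\sigma=((-1)^{\sigma_i}v_i)_{i\le n}$. For a dense set of tuples $v$, every $v^\sigma$ is a continuity point of every $\Phi_j$. Both sides of (4) are continuous, so we may assume that $v$ is such a tuple.

*Step 3: differentiating in a side length.* For $t\in[0,\infty)^n$ put
$$z_\sigma=\sum_i\sigma_it_iv_i,\qquad Z_t=\{z_\sigma:\sigma\in\{0,1\}^n\},\qquad F(t)=g(Z_t).$$
Fix $j$, and fix $t$ with $\tau=\min_it_i>0$. For $\varepsilon>0$, add to $Z_t$ the points $z_\sigma+\varepsilon v_j$ with $\sigma_j=1$, one at a time in a fixed order. The final set has the same convex hull as $Z_{t+\varepsilon e_j}$. Let $A_\sigma$ be the set present just before the step indexed by $\sigma$. By (5) and the symmetries of $g$,
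$$\frac{F(t+\varepsilon e_j)-F(t)}{\varepsilon}=\sum_{\sigma:\ \sigma_j=1}g\Bigl(v_j\Bigm|\frac{A_\sigma-z_\sigma}{\varepsilon}\Bigr).\tag{7}$$

We claim that the term indexed by $\sigma$ tends to $\Phi_j(v^\sigma)$ as $\varepsilon\downarrow0$. Write $u=v^\sigma$, so that $v_j=-u_j$.

For the upper bound, note that $A_\sigma-z_\sigma$ contains $0$ and every $t_iu_i$. By (5), the term is at most
$$g\bigl(-u_j\mid\{0,(\tau/\varepsilon)u_1,\dots,(\tau/\varepsilon)u_n\}\bigr),$$
which tends to $\Phi_j(u)$.

For the lower bound, note that $z_{\sigma'}-z_\sigma=\sum_{i:\sigma'_i\ne\sigma_i}t_iu_i$. So every nonzero point of $A_\sigma-z_\sigma$ can be written as $\sum_ib_iu_i$ with
$$b_i\ge-\varepsilon\ \text{ for all }i,\qquad \sum_ib_i\ge\tau-\varepsilon.$$
Fix $0<\delta<1/n$. Put $u_i'=u_i-\delta\sum_ku_k$ and $\kappa=\delta/(1-n\delta)$. Then
$$\sum_ib_iu_i=\sum_i\Bigl(b_i+\kappa\sum_kb_k\Bigr)u_i'.$$
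For small $\varepsilon$ all coefficients on the right are nonnegative, so $A_\sigma-z_\sigma\subseteq\operatorname{cone}(u')$. By (6), the term is then at least
$$\Phi(-u_j,u')\ge\Phi_j(u')-\delta N\Bigl(\sum_ku_k\Bigr).$$
As $\delta\to0$ this tends to $\Phi_j(u)$, because $u$ is a continuity point. This proves the claim.

By (7), the right partial derivative of $F$ in $t_j$ is a constant $a_j$ on $(0,\infty)^n$. Since $F$ is Lipschitz and $F(0)=0$, it follows that $F(t)=\sum_ja_jt_j$ on $[0,\infty)^n$. Taking $t=e_j$ gives $a_j=N(v_j)$. Taking $t=(1,\dots,1)$ gives (4). ∎

We now remove the symmetry assumption.

**Proposition 9.** *Let $\|\cdot\|$ be a norm on $\mathbb R^m$, and let $g$ be a submodular diversity on $\mathbb Z^m$ with $\rho(x,y)\le\|x-y\|$. For $v\in\mathbb Z^m$ put*
$$\beta(v)=\inf\{\rho(x,x+av)/a:\ x\in\mathbb Z^m,\ a=1,2,\dots\}.$$
*Then there is a finite positive measure $\mu$ on $S^{m-1}$ such that*
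$$N(v)=\int|\langle\xi,v\rangle|\,d\mu(\xi)$$
*satisfies $N\le\|\cdot\|$ on $\mathbb R^m$ and $N\ge\beta$ on $\mathbb Z^m$.*

*Proof.* Define $g_1(A)=\lim_{\mathcal U}g(\lfloor rA\rfloor)/r$, with coordinatewise floors. This is a submodular diversity on $\mathbb R^m$ with $\rho_1(x,y)\le\|x-y\|$. For $v\in\mathbb Z^m$ and $t>0$ we have
$$\lfloor r(x+tv)\rfloor=\lfloor rx\rfloor+\lfloor rt\rfloor v+O(1),$$
so $\rho_1(x,x+tv)\ge t\beta(v)$.

The maps $\gamma(x)=\lambda_\gamma x+b_\gamma$ with $\lambda_\gamma>0$ form a solvable group. It is therefore amenable as a discrete group and has a right-invariant mean. Let $g_2(A)$ be the mean of the bounded function $\gamma\mapsto g_1(\gamma A)/\lambda_\gamma$. Then $g_2$ satisfies the hypotheses of Lemma 8. Its seminorm $N$ satisfies both required inequalities.

It remains to find $\mu$. We use the duality argument of Lindenstrauss and Pełczyński [9]. Let $\mathcal L\subseteq C(S^{m-1})$ be the linear space of functions of the form
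$$f(\xi)=\sum_i|\langle\xi,v_i\rangle|-\sum_j|\langle\xi,w_j\rangle|.$$
If $f\ge0$, comparing support functions gives
$$\sum_j[-w_j/2,w_j/2]\subseteq\sum_i[-v_i/2,v_i/2].$$
By (4), (5) and translation invariance, $\sum_jN(w_j)\le\sum_iN(v_i)$.

So $f\mapsto\sum_iN(v_i)-\sum_jN(w_j)$ is a well-defined positive linear functional on $\mathcal L$. The space $\mathcal L$ contains the strictly positive function $\sum_i|\xi_i|$. By the M. Riesz extension theorem, the functional extends to a positive functional on $C(S^{m-1})$, which is integration against a measure $\mu$. ∎

Khintchine's inequality states that $\mathbb E|\langle\xi,\epsilon\rangle|\ge\|\xi\|_2/\sqrt3$ for uniform random signs $\epsilon$. Together with $\|\xi\|_2\ge\|\xi\|_1/\sqrt m$, it shows that any $N$ of the above form satisfies
$$\max_{\epsilon\in\{\pm1\}^m}N(\epsilon)\ge\frac1{\sqrt{3m}}\sum_{j=1}^mN(e_j).\tag{8}$$

**Proof of Theorem 1.** Both $c_K(E)$ and $c_1(E)$ are suprema over finite subsets, so we may assume $E=(\mathbb R^m,\|\cdot\|)$. By Section 2, $D:=c_K(E)\le c_1(E)<\infty$.

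Let $X_r=\frac1r\mathbb Z^m\cap[-r,r]^m$. Choose $\phi_r$ and $\Lambda_r$ such that on $X_r$,
$$\frac{\Lambda_r}{D+1/r}\|x-y\|\le d_K(\phi_rx,\phi_ry)\le\Lambda_r\|x-y\|.$$
The number of points of $X_r$ in the unit ball tends to infinity. They map injectively into a $d_K$-ball of radius $\Lambda_r$, so $\Lambda_r\to\infty$.

Extend each $\phi_r$ arbitrarily to the rest of $\mathbb Z^m$. Lemma 7 gives a submodular diversity on $\mathbb Z^m$ with $\|x-y\|/D\le\rho(x,y)\le\|x-y\|$. Proposition 9 then gives
$$\|v\|/D\le\int|\langle\xi,v\rangle|\,d\mu(\xi)\le\|v\|\tag{9}$$
on $\mathbb Z^m$. By homogeneity and continuity, (9) holds on $\mathbb R^m$.

Thus $v\mapsto\langle\cdot,v\rangle$ is a linear embedding of $E$ into $L_1(\mu)$ with distortion at most $D$. This proves $c_1(E)\le c_K(E)$. The case $D=1$ shows that statement 2 implies statement 3. Statement 3 implies statement 1 by Lemma 6, and statement 1 trivially implies statement 2.

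For $E=\ell_p^m$, (8) and (9) give $m^{1/p}\ge\sqrt{m/3}\,/D$. The upper bound comes from the identity map $\ell_p^m\to\ell_2^m$. ∎

## 5. Proof of Theorem 2

Bourgain's theorem [10] states that $c_2(X)=O(\log|X|)$ for all finite metric spaces. This gives the upper bound, since $c_K\le c_1\le c_2$.

For the lower bound we extract a finite inequality from Proposition 9 and iterate it. The iteration is the blocking argument of Banach space theory; compare its metric form in [4].

**Lemma 10.** *For every $k\ge4$ there are integers $\ell,b\ge2$ with the following property. Let $H$ be a finite abelian group, let $\phi:H\to\{0,1\}^*$, and put $\psi(u)=\mathbb E_{x\in H}\,d_K(\phi(x),\phi(x+u))$. Then for all $u_1,\dots,u_k\in H$,*
$$\min_j\psi(\ell u_j)\le\frac{2\ell}{\sqrt k}\,\max\Bigl\{b,\ \max_{\epsilon\in\{-1,0,1\}^k}\psi\Bigl(\sum_j\epsilon_ju_j\Bigr)\Bigr\}.$$

*Proof.* Suppose not. For each $r\ge2$ take a counterexample with $\ell=r!$ and $b=r$. Let $\Lambda_r\ge r$ be the outer maximum on the right. Consider the random map $z\mapsto\phi(x+\sum_jz_ju_j)$ on $\mathbb Z^k$, with $x$ uniform in $H$.

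The function $\psi$ is subadditive. Hence $\psi(\sum_jz_ju_j)\le\Lambda_r\|z\|_\infty$, and for integers $1\le a\le r$,
$$\psi(au_j)\ge\frac a{r!}\,\psi(r!\,u_j)>\frac{2a}{\sqrt k}\,\Lambda_r.$$
Lemma 7 and Proposition 9 give a seminorm $N\le\|\cdot\|_\infty$ that satisfies (8) and has $N(e_j)\ge2/\sqrt k$ for all $j$. Then (8) gives $1\ge2/\sqrt3$, a contradiction. ∎

Fix $k\ge4$, take $\ell,b$ from Lemma 10, and put $\theta=\sqrt k/2\ge1$. Let
$$H_t=(\mathbb Z/2\ell^t\mathbb Z)^{k^t}$$
with the quotient $\ell_\infty$ metric $d$. We show that $c_K(H_t)\ge\theta^t$ for large $t$.

Suppose that $(\Lambda/D)\,d(x,y)\le d_K(\phi x,\phi y)\le\Lambda\, d(x,y)$ on $H_t$, with $D<\theta^t$. A unit ball of $H_t$ has $3^{k^t}$ points, so $\Lambda\ge k^t$. Hence $\Lambda/D>(2\sqrt k)^t>b$ for large $t$.

We claim that for each $0\le i\le t$ there are $k^{t-i}$ disjointly supported vectors $u\in\{-1,0,1\}^{k^t}$ with
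$$\psi(\ell^{t-i}u)\ge\ell^{t-i}\theta^i\Lambda/D .$$
For $i=0$ take the coordinate vectors. Given the vectors for some $i<t$, split them into groups $u_1,\dots,u_k$. Apply Lemma 10 to $\ell^{t-i-1}u_1,\dots,\ell^{t-i-1}u_k$. The outer maximum in the lemma is at least $\ell^{t-i-1}\theta^{i+1}\Lambda/D$, which exceeds $b$. So each group supplies a vector $\sum_j\epsilon_ju_j$ as required for $i+1$.

For $i=t$ we obtain $\Lambda\ge\psi(u)\ge\theta^t\Lambda/D>\Lambda$, a contradiction.

Finally, $\log|H_t|=k^t(1+t\log\ell)$. Taking the largest $t$ with $|H_t|\le n$ gives
$$\liminf_{n\to\infty}\frac{\log D(n)}{\log\log n}\ge\frac{\log\theta}{\log k}=\frac12-\frac1{\log k}.$$
Let $k\to\infty$. ∎

## 6. Proof of Theorem 3

**Embedding.** First let $d$ be a metric on $\{1,\dots,n\}$ with nonzero values in $\{1,2\}$. We use the standard spinor representation of a Clifford algebra.

On the $2^n$-dimensional space $\mathbb F_2[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, let $\mu_i$ be multiplication by $z_i$ and let $\partial_i$ be the formal partial derivative. The $\mu_i$ commute with each other and square to zero, and so do the $\partial_i$. Moreover
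$$\mu_i\partial_j+\partial_j\mu_i=\delta_{ij}I.$$
Define
$$M_i=\mu_i+\sum_{l>i:\ d(i,l)=2}\partial_l .$$
For $i<j$ put
$$M=M_i-M_j=\mu_i+\mu_j+\sum_lb_l\partial_l.$$
Here $b_i=0$, and $b_j=1$ exactly when $d(i,j)=2$. The relations give
$$M^2=(b_i+b_j)I,\qquad M\partial_i+\partial_iM=I.$$

If $d(i,j)=2$, then $M$ is invertible. If $d(i,j)=1$, then $M^2=0$, and every $w\in\ker M$ equals $M\partial_iw$. So $\ker M=\operatorname{im}M$, and $M$ has half rank. In both cases
$$\operatorname{rank}(M_i-M_j)=2^{n-1}d(i,j).$$
Thus $d$ is a multiple of a linear metric.

Now let $d$ have nonzero values in $[a,2a]$. For $u\ne v$,
$$d(u,v)=\int_a^{2a}\bigl(1+\mathbf 1[d(u,v)>\theta]\bigr)\,d\theta .$$
This writes $d$ as a finite nonnegative combination of $\{1,2\}$-valued metrics. Lemma 6 applies.

**Sharpness.** We may assume $\eta\le1$. Take the graph with layers
$$\{x\},\quad\{u,u'\},\quad\{v,v'\},\quad\{y\},$$
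in which consecutive layers are completely joined. Let $d$ be its path metric truncated at $2+\eta$, so that $d(x,y)=2+\eta$.

If $d$ scale-embeds, Lemma 7 gives a submodular diversity with $\rho=d$. The points $x,v,v'$ lie between $u$ and $u'$, and $y$ lies between $v$ and $v'$. By (3), the value of $g$ on all six points is $g(\{u,u'\})=2$. Monotonicity gives $d(x,y)\le2$, a contradiction. ∎

The case $\eta=1$ is a computer-free proof of [2, Proposition 31] for $d_K$.

## 7. Proof of Theorem 4

**Upper bound.** By Schoenberg's theorem [11], the $\alpha$-th power of a Euclidean metric is Euclidean. With Bourgain's theorem this gives
$$c_1(X,d^\alpha)\le c_2(X,d^\alpha)\le c_2(X,d)^\alpha=O((\log n)^\alpha).$$

**Lower bound.** We use the expander obstruction of Linial, London and Rabinovich [12]. The task is to realize it by a linear metric.

The group $\Gamma=SL_3(\mathbb F_2[z])$ is a lattice in $SL_3(\mathbb F_2((1/z)))$, so it has Kazhdan's property (T). Hence it has a finite symmetric generating set $S$, and by Margulis's argument the Cayley graphs of its finite quotients have uniformly positive edge expansion [13, Chapters 1 and 6]. Equivalently, by decomposition into cuts, there is a constant $C$ such that for every finite quotient $Q$ and every $f:Q\to L_1$,
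$$\mathbb E_{a,b\in Q}\|f(a)-f(b)\|\le C\,\mathbb E_{a\in Q,\ \gamma\in S}\|f(a)-f(a\gamma)\|.\tag{10}$$

Let $P\in\mathbb F_2[z]$ be irreducible of degree $2k$, and put $\mathbb F=\mathbb F_2[z]/(P)$. The group $Q=SL_3(\mathbb F)$ is generated by elementary matrices, so it is a quotient of $\Gamma$. Its order is less than $2^{16k}$.

Let $W\subseteq\mathbb F^3$ consist of the triples of polynomials of degree less than $k$. It has dimension $3k$ over $\mathbb F_2$. Define a metric on $Q$ by
$$d(a,b)=\dim_{\mathbb F_2}(aW+bW)-3k+\mathbf 1[a\ne b].$$
By Lemma 6, $(Q,d)$ sequence-embeds.

*Edges are short.* Let $e$ bound the degrees of the entries of the matrices in $S$. For $\gamma\in S$, every element of $W+\gamma W$ is represented by a triple of polynomials of degree less than $k+e$. So $d(a,a\gamma)\le3e+1$.

*Typical pairs are far apart.* The group $Q$ acts transitively on $\mathbb F^3\setminus\{0\}$, so
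$$\mathbb E_{a,b}|aW\cap bW|=1+\frac{(2^{3k}-1)^2}{2^{6k}-1}<2.$$
By Markov's inequality, at least half of all pairs have $\dim(aW\cap bW)\le1$. These pairs have $d(a,b)\ge3k-1$.

Now (10) gives
$$c_1(Q,d^\alpha)\ge\frac1{2C}\Bigl(\frac{3k-1}{3e+1}\Bigr)^\alpha.$$
Take $k=\lfloor(\log n)/16\rfloor$; bounded $n$ is trivial. For all large $s$, the scale-embedding $\phi_s$ of $Q$ has distortion at most 2. So the set of strings $\phi_s(Q)$ satisfies the same bound up to a factor 2.

**Coarse embeddings.** Suppose that $f:\{0,1\}^*\to L_1$ satisfies
$$\beta_-(d_K(x,y))\le\|f(x)-f(y)\|\le\beta_+(d_K(x,y)),$$
with $\beta_\pm:[0,\infty)\to[0,\infty)$ nondecreasing and $\beta_-\to\infty$. Encode $a\in Q$ by the string $\langle P,a\rangle$. Neighbours in the Cayley graph are then at $d_K$-distance $O(1)$, uniformly in $k$. By the bound on balls, at least half of all pairs are at distance at least $\log|Q|-2$. This contradicts (10) as $k\to\infty$. Finite subsets of Hilbert space embed isometrically into $L_1$, so the same argument covers Hilbert space. ∎

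## 8. Proof of Theorem 5

A scale-embeddable metric comes from a submodular diversity exactly, whereas $d_K$ itself does so only up to logarithmic errors. We exhibit a configuration in which such an error really occurs.

We use the "complexity of complexity" theorem of Gács, in the form proved by Bauwens and Shen [14]: for every $n$ there is a string $x$ of length $n$ with
$$K(K(x)\mid x)\ge\log n-O(1).$$

Take $n=2^j$ with $j$ large, so that $K(n)=O(\log j)$. In this section $\approx$ and $\lesssim$ hold up to $O(\log j)$.

**The strings.** Let $x$ be as above, let $p$ be a shortest program for $x$, and let $o$ be the empty string. Put
$$t=|p|=K(x)\le2n,\qquad\delta=K(p\mid x).$$
Then $K(p)=t+O(1)$ and $K(x\mid p)=O(1)$. Since $p$ determines $t$, we have $j-O(1)\le\delta\le t+O(1)$.

For $u,v\in\{o,x,p\}$ we therefore have $K(v\mid u)=q(u,v)+O(1)$, where
$$q(o,x)=q(o,p)=t,\qquad q(x,p)=\delta,\qquad q=0\text{ otherwise}.$$

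Let $L=3n$. By counting, choose a string $r$ of length $7L$ that has complexity at least $7L$ given $x$, $p$ and the nine numbers $K(v\mid u)$. For $0\le i\le7$ and $u\in\{o,x,p\}$, let $u_i$ be the pair consisting of $u$ and the first $iL$ bits of $r$.

**Their distances.** We claim that
$$d_K(u_i,v_k)\approx(k-i)L+q(u,v)\qquad(i<k).\tag{11}$$
Supplying $v$ and the missing bits of $r$ shows that $K(v_k\mid u_i)\lesssim(k-i)L+q(u,v)$. Conversely, by (1) and the choice of $r$,
$$q(u,v)+7L\lesssim K(v,r\mid u)\lesssim iL+K(v_k\mid u_i)+(7-k)L.$$
In the other direction, $K(u_i\mid v_k)\lesssim q(v,u)\le L$. This proves (11).

**The contradiction.** Suppose that the set
$$\{o_0,o_3,o_4,o_7,\ p_1,p_2,p_4,p_5,\ x_2,x_3,x_5,x_6\}$$
scale-embeds. By Lemma 7 it carries a submodular diversity $g$ with $\rho=d_K$ exactly.

Let $i<h<k$. By (3) and (11), adding $w_h$ to a set containing $u_i$ and $v_k$ changes $g$ by $O(\log j)$, provided that
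$$q(u,w)+q(w,v)=q(u,v).$$
This condition holds when $w\in\{u,v\}$, and when $(u,w,v)$ is $(p,x,o)$ or $(o,p,x)$. Put $B=\{p_2,x_3,p_4\}$. We apply the rule to three starting pairs.

1. Start from $\{p_2,x_5\}$ and add $x_3,p_4$. This gives $g(B\cup\{x_5\})\lesssim3L$.
2. Start from $\{o_0,p_4\}$ and add $p_1,p_2,o_3$. Then add $x_2$, between $p_1$ and $o_3$. Then add $x_3$, between $x_2$ and $p_4$. This gives $g(B\cup\{o_0\})\lesssim4L+t$.
3. Start from $\{x_3,o_7\}$ and add $o_4,x_6$. Then add $p_5$, between $o_4$ and $x_6$. Then add $p_4$, between $x_3$ and $p_5$. This gives $g(\{x_3,p_4,o_7\})\lesssim4L$.

Apply submodularity and monotonicity to $B\cup\{x_5\}$ and $B\cup\{o_0\}$:
$$g(B)+\rho(o_0,x_5)\lesssim7L+t.$$
Since $\rho(o_0,x_5)\approx5L+t$, we get $g(B)\lesssim2L$. Now apply them to $B$ and $\{x_3,p_4,o_7\}$:
$$\rho(x_3,p_4)+\rho(p_2,o_7)\lesssim6L.$$
By (11), the left side is $\approx(L+\delta)+5L$. Hence $\delta=O(\log j)$. This contradicts $\delta\ge j-O(1)$ for large $j$. ∎

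## 9. What remains open

Theorem 2 leaves a gap between the exponents $1/2$ and $1$. We do not characterize all finite scale-embeddable metrics, and we do not address Hutter's product problem [2, Open Problem 21].
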